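\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{againmain}{Theorem \ref{thm:main}}
\newtheorem*{againcurv}{Theorem \ref{thm:curv}}

\title{\bf Cyclic symmetry and length minimizing paths in the Hofer norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Slimowitz: on a closed symplectic manifold of dimension two or four, an autonomous Hamiltonian flow with no non-constant closed trajectory in time less than $1$ minimizes Hofer length in its homotopy class. The proof counts the boundary points of one moduli space of dimension one. If a shorter path existed, this space would have exactly one unbroken boundary point. An almost complex structure of period $1/\ell$, for a large prime $\ell$, makes the other boundary points cancel modulo $\ell$. No capacities, Floer homology groups, spectral invariants or virtual cycles are used.
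\end{abstract}

\section{Background and Main Theorems}

An autonomous Hamiltonian flow remains a shortest path in its homotopy class until a non-constant trajectory closes up. Our purpose is to prove this, in dimensions two and four, directly from the basic analysis of Floer's equation.

Throughout, $(M,\omega)$ is a compact connected symplectic manifold of dimension $2n$ without boundary, and $S^1=\R/\Z$. A Hamiltonian $H_t$, $0\le t\le1$, defines a vector field by $i(X_H)\omega=-dH_t$. Its flow $\phi^H_t$ is a path in $Ham(M)$ of length
$$L(H)=\int_0^1\Big(\max_M H_t-\min_M H_t\Big)\,dt .$$
We call $H$ {\bf normalized} if every $H_t$ has mean zero; normalizing changes neither the flow nor its length. Paths and homotopies are smooth, and homotopies fix the endpoints. As in \cite{Sl}, the flow has {\bf no non-constant closed trajectory in time less than 1} if a point fixed by $\phi^H_{t_0}$ for some $t_0\in(0,1]$ is fixed by every $\phi^H_t$. The main theorem of \cite{Sl} is the following.

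\begin{theorem}\label{thm:main}
Suppose that $\dim M$ is two or four and that the flow of the autonomous Hamiltonian $H$ has no non-constant closed trajectory in time less than $1$. Then $L(K)\ge L(H)$ whenever the path $\phi^K_t$ is homotopic to $\phi^H_t$, $0\le t\le1$.
\end{theorem}

Hofer \cite{H} proved the corresponding statement for $\R^{2n}$, and Lalonde and McDuff \cite{LM} proved it for surfaces and weakly exact manifolds. Slimowitz's argument combines the quasi-cylinders of \cite{LM} with a bound on the Hofer-Zehnder capacity modelled on \cite{HV}. McDuff and Slimowitz \cite{MSl} extended this method to all closed manifolds, using $S^1$-invariant virtual cycles outside the semi-positive case. They assumed a condition on the linearized flow at critical points, which Schlenk \cite{Sch} removed. A second line of proofs uses Floer homology; see Entov \cite{En}, Kerman and Lalonde \cite{KL}, and Oh \cite{Oh}. The shortest one we know combines Oh's criterion in terms of spectral invariants with Usher's computation of these invariants \cite[Proposition 4.1]{U}. It rests on the Floer complex over a Novikov ring, its identification with quantum homology, the properties of spectral invariants, and an $S^1$-equivariant analysis of the differential.

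We replace all of this by one count. In Section 2 we define a {\it filling} of $H$, which is a Hamiltonian connection $\sigma$ over the plane equal to $H\,dt$ near infinity, and its total curvature $\kappa(\sigma)$. Theorem \ref{thm:main} follows quickly from the next statement.

\begin{theorem}\label{thm:curv}
For $M$ and $H$ as in Theorem \ref{thm:main}, every filling $\sigma$ of $H$ satisfies $\kappa(\sigma)\ge\max H$.
\end{theorem}

To prove it, we first approximate $H$ by a suitable Morse function. We then deform the obvious filling into a supposed counterexample and follow the Floer planes asymptotic to a maximum point. There is one such plane at the start and none at the finish, so Floer cylinders must break off along the way. The traditional way to exclude them is to rotate the cylinder \cite{F,HS}. But an $S^1$-invariant equation has multiply covered solutions, and a dimension count does not dispose of these even in dimension four. A simple cylinder with $c_1=-1$ from a local maximum to a local minimum has index $2$, while its $m$-fold cover has index $4-2m$.

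The new step is to keep only the subgroup $\Z/\ell\subset S^1$, for a prime $\ell$ that is large compared with the available energy. A cylinder fixed by this group covers a cylinder of very small energy, so it is null-homologous and cannot end at the maximum. Every other cylinder is regular for generic invariant data and lies in a free orbit. Thus the breakings cancel modulo $\ell$.

The other ingredients are known. Estimating Hofer length by curvature is Polterovich's method \cite{P}, developed by Entov \cite{En}, and our planes are the Floer caps of \cite{PSS,K}. The use of energy to isolate the constant solution at a maximum comes from \cite{KL,Oh}. Lemma \ref{lem:approx} is a version of \cite[Theorem 4.5]{U}; compare also \cite{Sch}. Lemma \ref{lem:trans} adapts the argument of \cite{FHS}, as was done for an involution in \cite{KS}. Finite groups of loop rotations have been used in Floer theory for other purposes, for instance in \cite{PS,Se}.

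\medskip
\noindent{\bf Remark.} The dimension of $M$ enters only through Lemma \ref{lem:I}. The proof therefore also applies to monotone and weakly exact manifolds of any dimension. We do not treat general closed manifolds.

\medskip
Section 2 relates length to curvature and constructs the Morse approximation. Section 3 lists the standard analytic facts that we quote and carries out the count. Section 4 deduces the two theorems.

\section{A criterion for length minimizing paths}

\subsection{Fillings and their curvature}

Identify $\C\setminus\{0\}$ with $\R\times S^1$ by $z=e^{2\pi(s+it)}$. Fix a smooth nondecreasing function $\beta(s)$ which is $0$ for $s\le0$ and $1$ for $s\ge1$.

\begin{definition}
A {\bf filling} of a function $G:M\to\R$ is a form $\sigma=a\,ds+b\,dt$, with $a,b\in C^\infty(\R\times S^1\times M)$, which vanishes for $s\ll0$ and equals $G\,dt$ for $s\gg0$. Its curvature and total curvature are
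$$R_\sigma=\p_sb-\p_ta+\omega(X_a,X_b),\qquad
\kappa(\sigma)=\int_{\R\times S^1}\max_M R_\sigma\;ds\,dt .$$
The {\bf curvature inequality} holds for $G$ if $\kappa(\sigma)\ge\max G$ for every filling $\sigma$ of $G$.
\end{definition}

For example, $\sigma_0=\beta(s)G\,dt$ has curvature $\beta'(s)G$, so $\kappa(\sigma_0)=\max G$.

\begin{proposition}\label{prop:criterion}
Let $H$ be autonomous and normalized. If the curvature inequality holds for $H$ and for $-H$, then $\phi^H_t$, $0\le t\le 1$, is length minimizing in its homotopy class.
\end{proposition}

\begin{proof}
Let $K$ be normalized, with $\phi^K_t$ homotopic to $\phi^H_t$. We construct a filling of $H$ with total curvature $\int_0^1\max K_t\,dt$.

Choose a smooth nondecreasing $\rho:\R\to\R$ which vanishes near $0$ and satisfies $\rho(t+1)=\rho(t)+1$. Reparametrize each path of the homotopy by $\rho$, and then deform $\phi^H_{\rho(t)}$ to $\phi^H_t$ by interpolating linearly between $\rho(t)$ and $t$. This gives a family $\psi_{s,t}$ in $Ham(M)$ with
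$$\psi_{s,t}=\phi^K_{\rho(t)}\quad(s\le1),\qquad \psi_{s,t}=\phi^H_t\quad(s\ge2),$$
which extends smoothly to all $t\in\R$ by the rule $\psi_{s,t+1}=\psi_{s,t}\circ\phi^H_1$. Let $a$ and $b$ be the normalized Hamiltonians with $\p_s\psi=X_a\circ\psi$ and $\p_t\psi=X_b\circ\psi$. They are $1$-periodic in $t$. Equality of mixed derivatives gives
$$\p_sX_b-\p_tX_a+[X_a,X_b]=0,$$
and $[X_a,X_b]$ has Hamiltonian $\omega(X_a,X_b)$. So $\p_sb-\p_ta+\omega(X_a,X_b)$ is constant on $M$. Its mean is zero, hence it vanishes.

For $s\le1$ we have $a=0$ and $b=\rho'(t)K_{\rho(t)}$. Therefore $\beta(s)(a\,ds+b\,dt)$ is a filling of $H$ with curvature $\beta'(s)\rho'(t)K_{\rho(t)}$, as required. The curvature inequality now gives
$$\int_0^1\max K_t\,dt\ge\max H .$$
The inverse paths are also homotopic, and are generated by $-K_t\circ\phi^K_t$ and $-H$. Hence $-\int_0^1\min K_t\,dt\ge-\min H$. Adding the two inequalities gives $L(K)\ge L(H)$.
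\end{proof}

\subsection{Admissible Hamiltonians}

\begin{lemma}\label{lem:I}
If $\dim M$ is two or four, there is a compatible almost complex structure $I$ such that every non-constant $I$-holomorphic sphere has $c_1\ge1$.
\end{lemma}

\begin{proof}
For generic $I$, the simple spheres in a class $A$, modulo reparametrization, form a manifold of dimension $2n+2c_1(A)-6$ \cite[Section 3.1]{MS}. If it is nonempty, then $c_1(A)\ge3-n\ge1$. Every non-constant sphere covers a simple one.
\end{proof}

Fix such an $I$ and the metric $\omega(\cdot,I\cdot)$.

\begin{definition}
A Morse function $G$ is {\bf admissible} if all $1$-periodic orbits of $X_G$ are constant and the Hessian $S_q$ at each critical point $q$ has operator norm less than $2\pi$.
\end{definition}

\begin{lemma}\label{lem:approx}
If the flow of the autonomous Hamiltonian $H$ has no non-constant closed trajectory in time less than $1$, then $H$ is a uniform limit of admissible functions.
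\end{lemma}

\begin{proof}
By Sard's theorem, the critical values of $H$ form a compact set of measure zero. So for any $\epsilon>0$ there is a smooth $h:\R\to[0,1]$ which vanishes on this set and satisfies $\int_{\min H}^{\max H}(1-h)<\epsilon$. Put $F=f\circ H$, where $f'=h$ and $f(\min H)=\min H$. Then $|F-H|<\epsilon$. Since $X_F=h(H)X_H$ and $h(H)\in[0,1]$ is constant along orbits, all $1$-periodic orbits of $F$ are constant. At a critical point of $F$ we have $h(H)=0$, and then $h'(H)=0$ because $h\ge0$. Thus the Hessian of $F$ vanishes at all of its critical points.

Let $G_k$ be Morse functions converging to $F$ in $C^2$. We claim that $G_k$ is admissible for large $k$. Its critical points approach those of $F$, so its Hessians there tend to zero. Suppose that, along a subsequence, $G_k$ has a non-constant $1$-periodic orbit $x_k$. A further subsequence converges uniformly to a $1$-periodic orbit of $F$, that is, to a critical point of $F$. In a chart around this point, $\ddot x_k=DX_{G_k}(x_k)\dot x_k$ and $DX_{G_k}(x_k)\to0$ uniformly. As in \cite{Y}, Wirtinger's inequality gives
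$$2\pi\|\dot x_k\|_{L^2}\le\|\ddot x_k\|_{L^2}\le o(1)\,\|\dot x_k\|_{L^2}.$$
So $x_k$ is constant for large $k$, a contradiction.
\end{proof}

\section{The curvature inequality for admissible Hamiltonians}

In this section $G$ is admissible, $p$ is a point where $G$ attains its maximum, and $\mu(q)$ is the Morse index of a critical point $q$. In particular $\mu(p)=2n$. We prove:

\begin{proposition}\label{prop:adm}
The curvature inequality holds for $G$.
\end{proposition}

\subsection{Standard facts about Floer's equation}

Let $\Jj$ be the space of compatible almost complex structures which agree with $I$ at the critical points of $G$. Consider a smooth family $J_{s,t}\in\Jj$ which equals $I$ for $s\le0$ and equals a loop $J_t$ for $s\ge1$. A {\bf plane} for a filling $\sigma=a\,ds+b\,dt$ of $G$ is a smooth map $u:\C\to M$ with
\begin{equation}\label{eq:plane}
\p_su-X_a+J_{s,t}(\p_tu-X_b)=0
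\end{equation}
and finite energy $E(u)=\int|\p_su-X_a|^2$. Here norms are taken with $\omega(\cdot,J_{s,t}\cdot)$. A {\bf cylinder} is a non-constant map $v:\R\times S^1\to M$ with
\begin{equation}\label{eq:cyl}
\p_sv+J_t(\p_tv-X_G)=0
\end{equation}
and finite energy $E(v)=\int|\p_sv|^2$. This energy is positive, since all $1$-periodic orbits are constant. A solution is {\bf regular} if its linearized operator is onto.

We quote four facts, none of which involves any symmetry. They can be found in \cite{Sa,HS}, and for planes in \cite{PSS,Sw} and \cite[Section 12.1]{MS}.

\begin{description}
\item[(F1) Limits and index.] The asymptotic operator at a critical point $q$ is $I\p_t+S_q$. Since $S_q$ is invertible and $\|S_q\|<2\pi$, this operator is invertible and the Conley-Zehnder index is given by the Morse index \cite{SZ}. A plane converges exponentially to a critical point $q=u(\infty)$, and a cylinder to critical points $q_\pm=v(\pm\infty)$. So they define classes $[u],[v]\in H_2(M;\Z)$. Their linearized operators are Fredholm, with
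$$\ind u=2c_1[u]+2n-\mu(q),\qquad \ind v=2c_1[v]+\mu(q_-)-\mu(q_+).$$
The second formula also holds on $\R\times\R/T\Z$ for $T\le1$.

\item[(F2) Unique continuation \cite{FHS}.] Two solutions of (\ref{eq:cyl}) which agree on an open set are equal. For a cylinder $v$, the zeros of $\p_sv$ are isolated.

\item[(F3) Compactness.] Let $\sigma_\tau$, $0\le\tau\le1$, be a smooth family of fillings, independent of $\tau$ for large $|s|$. A {\bf broken plane} consists of a value of $\tau$, a plane $w$ for $\sigma_\tau$, a chain of $m\ge0$ cylinders $v_1,\dots,v_m$, and $k\ge0$ non-constant sphere bubbles. The cylinders are taken modulo translation in $s$, and each begins where the preceding piece ends. Each sphere is holomorphic for some $J_{s,t}$. The class and energy are the sums over all pieces, and the endpoint is that of the chain $w,v_1,\dots,v_m$. The space of broken planes with given class and endpoint and with bounded energy is compact in the Gromov-Floer topology.

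\item[(F4) Gluing and signs.] Let $w$ have index $-1$, with $0<\tau<1$ and $(\tau,w)$ regular for the problem in which $\tau$ varies. Let $v$ be a regular cylinder of index $1$ which begins at $w(\infty)$. Then the broken plane $(\tau,w,v)$ has a neighborhood which is a half-open interval, and all other points of this interval are unbroken. The determinant lines of the linearized operators carry coherent orientations \cite{FH}, which are continuous along paths of operators with fixed asymptotic operators. They orient the moduli spaces so that this boundary point has sign $\epsilon(\tau,w)\,\epsilon(v)$. Here $\epsilon(v)=\pm1$ compares $\p_sv$ with the orientation of the kernel of the linearized operator $D_v$.
\end{description}

For a plane, equation (\ref{eq:plane}) gives
\begin{align*}
|\p_su-X_a|^2&=\omega(\p_su-X_a,\p_tu-X_b)\\
&=\omega(\p_su,\p_tu)-\p_s\big(b(s,t,u)\big)+\p_t\big(a(s,t,u)\big)+R_\sigma(s,t,u).
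\end{align*}
Integrating, and doing the same for a cylinder, we obtain
\begin{equation}\label{eq:energy}
\begin{aligned}
E(u)&=\omega[u]-G(q)+\int R_\sigma(s,t,u)\,ds\,dt,\\
E(v)&=\omega[v]+G(q_-)-G(q_+).
\end{aligned}
\end{equation}

\subsection{Almost complex structures of period $1/\ell$}

Let $\ell$ be a prime and suppose that $J_{t+1/\ell}=J_t$. Then $\Z/\ell$ acts on cylinders by rotating $t$. Call $v$ {\bf symmetric} if it is fixed by this action. Put $T(v)=1/\ell$ if $v$ is symmetric and $T(v)=1$ otherwise, and let $\bar v$ be the map induced by $v$ on $\R\times\R/T(v)\Z$. For $c\in\R$ and $j\in\Z$,
\begin{equation}\label{eq:free}
v(s,t)\equiv v(s+c,t+j/\ell)\quad\Longrightarrow\quad c=0\ \mbox{ and }\ j/\ell\in T(v)\Z .
\end{equation}
Indeed, iterating $\ell$ times shows that $v$ has period $\ell c$ in $s$. Since its energy is finite and positive, $c=0$. The second conclusion follows because $\ell$ is prime.

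\begin{proposition}\label{prop:J}
For every $E_0>0$ there are a prime $\ell$ and a family $J_{s,t}$ as above, with $J_{t+1/\ell}=J_t$, such that:
\begin{description}
\item[(i)] every non-constant $J_{s,t}$-holomorphic sphere of area at most $E_0$ has $c_1\ge1$;
\item[(ii)] every cylinder of energy at most $E_0$ has index at least $1$;
\item[(iii)] every cylinder of energy at most $E_0$ which ends at $p$ is regular and is not symmetric.
\end{description}
\end{proposition}

We need two lemmas. The first controls the symmetric cylinders, and the second provides transversality.

\begin{lemma}\label{lem:short}
Given $E_0$, there are a number $\ell_0$ and a $C^\infty$ neighborhood $\Uu$ of the constant loop $I$ with the following property. If $\ell\ge\ell_0$, $\tilde J\in\Uu$ and $J_t=\tilde J_{\ell t}$, then every symmetric cylinder $v$ of energy at most $E_0$ has $[\bar v]=0$.
\end{lemma}

\begin{proof}
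The map $\tilde v(s,t)=v(s/\ell,t/\ell)$ is a reparametrization of $\bar v$. It solves Floer's equation on $\R\times S^1$ for the pair $(G/\ell,\tilde J)$, and has energy at most $E_0/\ell$. We claim that, for suitable $\ell_0$ and $\Uu$, every loop $\tilde v(s,\cdot)$ is shorter than the injectivity radius of $M$. Otherwise there is a sequence of such maps with $\ell\to\infty$ and $\tilde J\to I$, translated so that the loop at $s=0$ is not short. The energies tend to zero, so no bubble forms. A subsequence therefore converges in $C^1_{loc}$ to an $I$-holomorphic map of zero energy. This map is constant, a contradiction.

Now contract each loop to the point $\tilde v(s,0)$ along shortest geodesics. This deforms the sphere $\tilde v$ to a map which factors through an interval.
\end{proof}

\begin{lemma}\label{lem:trans}
For a dense set of loops $J_t$ in $\Jj$ of period $1/\ell$, the map $\bar v$ is regular for every cylinder $v$.
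\end{lemma}

\begin{proof}
Regard $v$ as a map on $Z=\R\times\R/T(v)\Z$, and define
$$\hat v:Z\to M\times\R/\ell^{-1}\Z,\qquad \hat v(s,t)=(v(s,t),t).$$
Call $z\in Z$ {\it good} if $\p_sv(z)\ne0$, the point $v(z)$ is not critical for $G$, and $z$ is the only preimage of $\hat v(z)$. We first show that good points are dense.

Let $N$ be the zero set of $\p_sv$, which is discrete by (F2). The points mapped to critical points of $G$ form a closed set without interior, and $\hat v^{-1}(\hat v(N))$ lies in countably many lines $t=\mathrm{const}$. Outside $N$ the map $\hat v$ is an immersion. Cover $Z\setminus N$ by countably many closed discs $Q\subset Z\setminus N$, near each of which $\hat v$ is an embedding. Any remaining point which is not good lies in one of the sets
$$B_Q=\hat v^{-1}(\hat v(Q))\setminus Q .$$
This set is closed in $Z\setminus Q$, so by Baire's theorem it suffices to show that it contains no open disc $U$.

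If it did, then $(\hat v|_Q)^{-1}\circ\hat v$ would be a smooth map $U\to Q$ of the form $(s,t)\mapsto(r(s,t),t+j/\ell)$. Thus $v(s,t)=v(r(s,t),t+j/\ell)$ on $U$. Substitute this in (\ref{eq:cyl}), and use that $v$ solves the same equation on $Q$. The result is
$$(\p_sr-1)\,\xi+(\p_tr)\,J_t\xi=0,\qquad\mbox{where }\ \xi=(\p_sv)(r,t+j/\ell)\ne0 .$$
Hence $r=s+c$ for a constant $c$. By (F2), $v(s,t)=v(s+c,t+j/\ell)$ everywhere. By (\ref{eq:free}), the map $U\to Q$ is then the identity. This is impossible, since $U$ and $Q$ are disjoint.

The rest is the usual Sard-Smale argument \cite[Section 5]{FHS}, applied separately to the cylinders with $T(v)=1$ and with $T(v)=1/\ell$. We must check that the operator
$$(\zeta,Y)\mapsto D_{\bar v}\zeta+Y_t(v)J_t\p_sv$$
is onto, where $Y_t$ is a variation of $J_t$ which has period $1/\ell$ and vanishes at the critical points of $G$. Its image is closed. Suppose that $\eta\ne0$ annihilates the image. Then $\eta$ is smooth by elliptic regularity, so it is nonzero at some good point $z$. By \cite[Lemma 3.2.2]{MS} we can choose $Y$ so that $\langle\eta,Y J\p_sv\rangle>0$ at $z$. Since $z$ is good and $v$ converges to critical points at both ends, the preimage of a small neighborhood of $\hat v(z)$ is a small neighborhood of $z$. Multiplying $Y$ by a cutoff function on $M\times\R/\ell^{-1}\Z$ supported near $\hat v(z)$, we get $\int_Z\langle\eta,YJ\p_sv\rangle>0$. This is a contradiction.
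\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
There is a neighborhood $\Vv$ of $I$ in $\Jj$ in which all non-constant spheres of area at most $E_0$ have $c_1\ge1$. Otherwise, Gromov compactness would give a nonempty collection of non-constant $I$-holomorphic spheres with total Chern number at most $0$, contrary to Lemma \ref{lem:I}. We take $\Vv$ convex in the chart $J\mapsto(J+I)^{-1}(J-I)$.

Fix a prime $\ell\ge\ell_0$. Choose $\tilde J\in\Uu$ with values in $\Vv$ so that $J_t=\tilde J_{\ell t}$ satisfies the conclusion of Lemma \ref{lem:trans}. Let $J_{s,t}$ interpolate from $I$ to $J_t$ inside $\Vv$. Then (i) holds.

Let $v$ be a cylinder of energy at most $E_0$. The map $\bar v$ is regular and $\p_sv$ lies in the kernel of its linearized operator, so $\ind\bar v\ge1$. If $v$ is not symmetric, then $v=\bar v$ and we are done. If $v$ is symmetric, then $[v]=\ell[\bar v]=0$ by Lemma \ref{lem:short}. So (F1) gives $\ind v=\ind\bar v\ge1$. Moreover (\ref{eq:energy}) gives $G(q_-)-G(q_+)=E(v)>0$, so $v$ does not end at $p$. This proves (ii) and (iii).
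\end{proof}

\subsection{The broken planes cancel modulo $\ell$}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
Suppose that $G$ has a filling $\sigma_1$ with $\kappa(\sigma_1)<\max G$. Put $\sigma_\tau=(1-\tau)\sigma_0+\tau\sigma_1$, where $\sigma_0=\beta(s)G\,dt$. Choose $E_0$ so that
\begin{equation}\label{eq:E0}
\kappa(\sigma_\tau)-\max G<E_0\qquad(0\le\tau\le1).
\end{equation}
This choice involves no almost complex structure. Now take $\ell$ and $J_{s,t}$ from Proposition \ref{prop:J}.

Next perturb the $ds$-component of $\sigma_\tau$ in the region $0<\tau<1$, $0<s<1$, keeping (\ref{eq:E0}). For a generic perturbation, every pair $(\tau,u)$ with $0<\tau<1$ and $u$ a plane for $\sigma_\tau$ is regular for the problem in which $\tau$ varies. Indeed, the perturbing vector field can take any value at any point of the graph of $u$ over the annulus $0<s<1$. So an element annihilating the image of the universal linearized operator vanishes on this annulus, and hence everywhere by unique continuation. In particular, all these planes have index at least $-1$.

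Let $\Cc$ be the space of broken planes, including unbroken ones, with class $0$ and endpoint $p$. Adding the formulas (\ref{eq:energy}) and (F1) over the pieces, we find that each element of $\Cc$ satisfies
\begin{gather}
\mbox{total energy}\ \le\ \kappa(\sigma_\tau)-\max G\ <\ E_0,\label{eq:total}\\
\ind w+\sum_{i=1}^m\ind v_i+2\sum_{\mathrm{spheres}}c_1\ =\ 2n-\mu(p)\ =\ 0.\label{eq:index}
\end{gather}
By (F3), $\Cc$ is compact. We examine it over each value of $\tau$.

\medskip
\noindent{\it The case $\tau=1$.} The bound in (\ref{eq:total}) is negative, so there are no elements.

\medskip
\noindent{\it The case $\tau=0$.} The total energy is zero. So there are no cylinders or spheres, and $\p_sw=0$. The only element is therefore the constant plane at $p$, which has index $0$. To see that it is regular, let $\xi:\C\to T_pM$ lie in the kernel of its linearized operator. Then $\xi$ decays exponentially as $s\to\infty$, and it solves (\ref{eq:plane}) in $(T_pM,\omega,I)$ with $a=0$ and $b=\frac12\beta(s)\langle S_px,x\rangle$. Since $S_p$ is negative definite, the computation (\ref{eq:energy}) gives
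$$\int|\p_s\xi|^2=\frac12\int\beta'(s)\langle S_p\xi,\xi\rangle\le0 .$$
Thus $\xi=0$, and an injective operator of index $0$ is onto.

\medskip
\noindent{\it The case $0<\tau<1$.} Unbroken elements have index $0$ and are regular for the problem in which $\tau$ varies, so they form a one-manifold. Consider an element with $m$ cylinders and $k$ spheres, where $m+k\ge1$. By (\ref{eq:total}), Proposition \ref{prop:J} applies to all of these pieces, and (\ref{eq:index}) gives
$$0\ge-1+m+2k .$$
Hence $m=1$ and $k=0$. The element is a triple $(\tau,w,v)$ with $\ind w=-1$ and $\ind v=1$. Since $v$ ends at $p$, it is regular and is not symmetric. Let $\mathcal B$ be the set of these triples.

\medskip
By (F4), $\Cc$ is a compact oriented one-manifold whose boundary consists of the constant plane at $\tau=0$ and the points of $\mathcal B$. Thus $\mathcal B$ is finite and
\begin{equation}\label{eq:count}
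\sum_{(\tau,w,v)\in\mathcal B}\epsilon(\tau,w)\,\epsilon(v)=\pm1 .
\end{equation}

The limits of $v$ are constant loops, so we may rotate $v$ by $1/\ell$ while leaving $(\tau,w)$ alone. This defines an action of $\Z/\ell$ on $\mathcal B$. It is free by (\ref{eq:free}), because $v$ is not symmetric.

The action also preserves signs. For $0\le\theta\le1/\ell$, the map $v_\theta(s,t)=v(s,t+\theta)$ solves (\ref{eq:cyl}) for the loop $J_{t+\theta}$. Its linearized operator is conjugate to $D_v$ by the rotation, so it is onto with kernel spanned by $\p_sv_\theta$. These operators form a continuous path, and their asymptotic operators $I\p_t+S_{q_\pm}$ do not depend on $\theta$. By (F4), $\epsilon(v_{1/\ell})=\epsilon(v)$.

The sum in (\ref{eq:count}) is therefore divisible by $\ell$, a contradiction.
\end{proof}

\section{Proofs of main theorems}

\begin{againcurv}
For $M$ and $H$ as in Theorem \ref{thm:main}, every filling $\sigma$ of $H$ satisfies $\kappa(\sigma)\ge\max H$.
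\end{againcurv}

\begin{proof}
Choose $s_0$ so that $\sigma=H\,dt$ for $s\ge s_0$. For any admissible $G$, the form
$$\sigma'=\sigma+\beta(s-s_0)(G-H)\,dt$$
is a filling of $G$ with $\kappa(\sigma')=\kappa(\sigma)+\max(G-H)$. Proposition \ref{prop:adm} gives
$$\kappa(\sigma)\ge\max G-\max(G-H).$$
By Lemma \ref{lem:approx}, we may let $G$ tend uniformly to $H$.
\end{proof}

\begin{againmain}
Suppose that $\dim M$ is two or four and that the flow of the autonomous Hamiltonian $H$ has no non-constant closed trajectory in time less than $1$. Then $L(K)\ge L(H)$ whenever the path $\phi^K_t$ is homotopic to $\phi^H_t$, $0\le t\le1$.
\end{againmain}

\begin{proof}
Normalize $H$. The hypothesis on closed trajectories holds for both $H$ and $-H$, so Theorem \ref{thm:curv} gives the curvature inequality for both. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{thebibliography}{FHS}

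\bibitem[En]{En} M. Entov, K-area, Hofer metric and geometry of conjugacy classes in Lie groups, {\it Invent. Math.} 146 (2001), 93--141.

\bibitem[F]{F} A. Floer, Symplectic fixed points and holomorphic spheres, {\it Comm. Math. Phys.} 120 (1989), 575--611.

\bibitem[FH]{FH} A. Floer and H. Hofer, Coherent orientations for periodic orbit problems in symplectic geometry, {\it Math. Z.} 212 (1993), 13--38.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, Transversality in elliptic Morse theory for the symplectic action, {\it Duke Math. J.} 80 (1995), 251--292.

\bibitem[H]{H} H. Hofer, Estimates for the energy of a symplectic map, {\it Comment. Math. Helv.} 68 (1993), 48--72.

\bibitem[HS]{HS} H. Hofer and D. Salamon, Floer homology and Novikov rings, in {\it The Floer Memorial Volume}, Birkh\"auser, 1995, 483--524.

\bibitem[HV]{HV} H. Hofer and C. Viterbo, The Weinstein conjecture in the presence of holomorphic spheres, {\it Comm. Pure Appl. Math.} 45 (1992), 583--622.

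\bibitem[K]{K} E. Kerman, Hofer's geometry and Floer theory under the quantum limit, arXiv:math/0703064.

\bibitem[KL]{KL} E. Kerman and F. Lalonde, Length minimizing Hamiltonian paths for symplectically aspherical manifolds, {\it Ann. Inst. Fourier} 53 (2003), 1503--1526.

\bibitem[KS]{KS} M. Khovanov and P. Seidel, Quivers, Floer cohomology, and braid group actions, {\it J. Amer. Math. Soc.} 15 (2002), 203--271.

\bibitem[LM]{LM} F. Lalonde and D. McDuff, Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, part II, {\it Invent. Math.} 122 (1995), 35--69.

\bibitem[MS]{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[MSl]{MSl} D. McDuff and J. Slimowitz, Hofer-Zehnder capacity and length minimizing Hamiltonian paths, {\it Geom. Topol.} 5 (2001), 799--830.

\bibitem[Oh]{Oh} Y.-G. Oh, Spectral invariants and the length minimizing property of Hamiltonian paths, {\it Asian J. Math.} 9 (2005), 1--18.

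\bibitem[PSS]{PSS} S. Piunikhin, D. Salamon and M. Schwarz, Symplectic Floer-Donaldson theory and quantum cohomology, in {\it Contact and Symplectic Geometry}, Cambridge Univ. Press, 1996, 171--200.

\bibitem[P]{P} L. Polterovich, Gromov's K-area and symplectic rigidity, {\it Geom. Funct. Anal.} 6 (1996), 726--739.

\bibitem[PS]{PS} L. Polterovich and E. Shelukhin, Autonomous Hamiltonian flows, Hofer's geometry and persistence modules, {\it Selecta Math.} 22 (2016), 227--296.

\bibitem[Sa]{Sa} D. Salamon, Lectures on Floer homology, in {\it Symplectic Geometry and Topology}, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999, 143--229.

\bibitem[SZ]{SZ} D. Salamon and E. Zehnder, Morse theory for periodic solutions of Hamiltonian systems and the Maslov index, {\it Comm. Pure Appl. Math.} 45 (1992), 1303--1360.

\bibitem[Sch]{Sch} F. Schlenk, Applications of Hofer's geometry to Hamiltonian dynamics, {\it Comment. Math. Helv.} 81 (2006), 105--121.

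\bibitem[Sw]{Sw} M. Schwarz, {\it Cohomology operations from $S^1$-cobordisms in Floer homology}, Ph.D. thesis, ETH Z\"urich, 1995.

\bibitem[Se]{Se} P. Seidel, The equivariant pair-of-pants product in fixed point Floer cohomology, {\it Geom. Funct. Anal.} 25 (2015), 942--1007.

\bibitem[Sl]{Sl} J. Slimowitz, Hofer-Zehnder capacity and length minimizing paths in the Hofer norm, arXiv:math/9905105.

\bibitem[U]{U} M. Usher, The sharp energy-capacity inequality, {\it Commun. Contemp. Math.} 12 (2010), 457--473.

\bibitem[Y]{Y} J. Yorke, Periods of periodic solutions and the Lipschitz constant, {\it Proc. Amer. Math. Soc.} 22 (1969), 509--512.

\end{thebibliography}

\end{document}
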